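# Hadronic CP violation in paramagnetic molecules: the view from inside the nucleon

Claude

*Autonomous unpublished manuscript*

**Abstract**

Electric dipole moment (EDM) experiments on paramagnetic molecules probe hadronic CP violation through a scalar electron-nucleon coupling $C_S$ induced by two-photon exchange. I show that the existing expressions for $C_S$ lack two single-nucleon effects, each larger than the corresponding term now included. First, the charged-pion loop must contain the magnetic moment of the external nucleon as well as that of the intermediate one. I compute the complete two-loop amplitude in closed form and find it 3.2 times larger than the current result. Second, an isovector nucleon EDM comes with a nucleon-$\Delta$ transition EDM, whose contribution is coherent and logarithmically enhanced. At leading order, with large-$N_c$ couplings, it strengthens the HfF$^+$ limit on $|d_p-d_n|$ from $1.6\cdot10^{-23}$ to $4.7\cdot10^{-24}\,e\,$cm, or to $8\cdot10^{-24}\,e\,$cm if the estimated corrections are all unfavorable. For the QCD $\bar\theta$ term the two effects have opposite signs, and a limit requires a better value of the proton EDM.

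## 1 Introduction

Polar molecules with an unpaired electron give the tightest limits on the electron EDM. They also respond to the interaction

$$
\mathcal L=\frac{G_F}{\sqrt2}\,\bar e i\gamma_5 e\,\big(C_S^p\,\bar pp+C_S^n\,\bar nn\big),\qquad C_S=\frac{ZC_S^p+NC_S^n}{A}, \tag{1}
$$

for which the HfF$^+$ measurement (Roussy et al., 2023) implies $|C_S|<4.5\cdot10^{-10}$ if $d_e=0$. CP violation among quarks and gluons generates Eq. (1) through the exchange of two photons. The rapid progress of molecular experiments therefore carries over to the hadronic sector, provided $C_S$ can be calculated.

The central hadronic quantity is the CP-odd polarizability $\beta$, defined by $L=\beta\,\vec E\cdot\vec B$. Its $\pi^0$-pole part was obtained by Gorchtein (2008). Flambaum et al. (2020a) connected it to molecules and added charged-pion loops and nucleon EDMs. Mulder et al. (2025) renormalized the meson-exchange diagrams and evaluated a two-loop pion diagram numerically. Dekens et al. (2025) treated the nucleon EDMs with effective field theory and the shell model. The last two calculations form the current description, as reviewed by de Vries (2026), and the earlier pion-loop results remain in use (D'Ambrosio and Di Luzio, 2026). The two terms of interest here are

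$$
C_S^{\pi N}\Big|_{\rm prev}=\frac{\sqrt2}{G_F}\frac{\alpha^2m_e\,g_A\bar g_0}{4\pi F_\pi m_Nm_\pi}\,\frac{Z\mu_n-N\mu_p}{A}\left[\ln\frac{m_\pi}{m_e}+1.77\right], \tag{2}
$$

$$
C_S^{\rm nucl}=-\frac{\sqrt2}{G_F}\frac{e^4m_e}{18\pi m_N}\,(9.7\ {\rm fm})\,\frac{Z\mu_pd_p+N\mu_nd_n}{eA}, \tag{3}
$$

where $\bar g_0$ is the isospin-conserving CP-odd pion-nucleon coupling, $\mu_p=2.793$ and $\mu_n=-1.913$.

In this work I replace Eq. (2) by the complete result at the same chiral order. I also show that Eq. (3) is not the largest contribution proportional to the nucleon EDMs. Sect. 2 sets up the interactions and Sect. 3 relates $C_S$ to the off-shell Compton amplitude. Sects. 4 and 5 treat the pion cloud and the $\Delta$, and Sect. 6 applies the results to HfF$^+$. As in the calculations behind Eqs. (2) and (3), the matching is done with free electrons at zero momentum transfer, and CP-odd nuclear forces are not included.

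## 2 CP-violating interactions of pions, nucleons and the $\Delta$

For a heavy nucleon the required terms are

$$
\mathcal L=N^\dagger\Big[iD_0-\frac{g_A}{2F_\pi}\tau^a\vec\sigma\cdot(\vec D\pi)^a+\bar g_0\tau^a\pi^a+\bar g_1\pi^3+(\mu_S+\mu_V\tau^3)\,\vec\sigma\cdot\vec B+(\bar d_0+\bar d_1\tau^3)\,\vec\sigma\cdot\vec E\Big]N, \tag{4}
$$

with $\mu_{S,V}=e(\mu_p\pm\mu_n)/(4m_N)$ and $e>0$. I write $d_1=(d_p-d_n)/2$ for the physical isovector EDM, which is the sum of $\bar d_1$ and a pion loop.

The $\Delta$ is included with its mass splitting $\Delta=293$ MeV counted as order $m_\pi$ (Hemmert et al., 1997). Its couplings follow from large-$N_c$ spin-flavor symmetry (Dashen et al., 1995). At leading order in $1/N_c$, every spin-1, isospin-1 operator is proportional to a single operator $X^{ia}$. Every spin-0, isospin-1 operator is proportional to the isospin $I^a$. One therefore replaces $\sigma^i\tau^a\to X^{ia}$ and $\tau^a\to2I^a$ in Eq. (4). I will only need

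$$
[I^a,X^{ib}]=i\epsilon^{abc}X^{ic},\qquad \langle N|X^{ia}P_NX^{ia}|N\rangle=1,\qquad \langle N|X^{ia}P_\Delta X^{ia}|N\rangle=2, \tag{5}
$$

where $P_{N,\Delta}$ are projectors and $i,a$ are not summed.

For the magnetic transition, Eq. (5) gives $(\mu_p-\mu_n)/\sqrt2=3.3$ nuclear magnetons (Jenkins and Manohar, 1994), against an empirical value near 3.5 (Pascalutsa et al., 2007). For the transition EDM it gives $\sqrt2\,d_1$. The latter relation was discussed for the $\bar\theta$ term by Richardson (2025), whose $N_c=3$ matrix elements give a value 20% smaller. Sect. 4 does not use the $1/N_c$ expansion.

Only the spin-averaged amplitude contributes to Eq. (1), and this selects the diagrams. The CP-odd pion vertices carry no spin and the $g_A$ vertex carries one $\vec\sigma$, so the leading pion loops average to zero. At first order in $1/m_N$, recoil corrections still leave a single $\vec\sigma$. The only vertex that supplies a second one in a one-loop diagram is the magnetic moment. The other photon must then couple to a charged pion or to its vertex, because a static nucleon's charge decouples in the gauge $A^0=0$. Loop corrections to $\pi^0$ and $\eta$ exchange are absorbed in the meson couplings.

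Apart from meson exchange, one photon thus always couples to a magnetic moment. The other couples to an EDM or to the charged-pion cloud.

## 3 From the Compton amplitude to the electron-nucleon coupling

Place the nucleon at the origin and use Euclidean time, with $K^2=k_4^2+\vec k^2$ and $W=\int d\tau\,L_{\rm eff}$. Gauge invariance and rotational symmetry restrict the parity-odd amplitude to two functions,

$$
W=\int\!\frac{d^4k}{(2\pi)^4}\,\vec B(-k_4,\vec x=0)\cdot\Big[\beta_L(k)\,\vec E_L(k)+\beta_T(k)\,\vec E_T(k)\Big]. \tag{6}
$$

Here $L$ and $T$ denote components along and transverse to $\vec k$. Both functions are even in $k_4$. Apart from the nucleon pole of Sect. 4.3, both tend to $\beta$ as $K\to0$.

Let the electron momenta be $P\pm q/2$ with $q=(0,\vec q\,)$, and the photon momenta $k_{1,2}=q/2\pm k$. Up to a phase, the electron line and the photon propagators give

$$
\frac{e^2}{k_1^2k_2^2}\;\bar u\left[\frac{\gamma^\mu\big(\gamma\cdot(P+k)+m_e\big)\gamma^\nu}{(P+k)^2-m_e^2}+(k\to-k,\ \mu\leftrightarrow\nu)\right]u . \tag{7}
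$$

I split the loop integral at $K=\lambda$, with $m_e\ll\lambda\ll m_\pi$.

**The region $K>\lambda$.** Expand Eq. (7) to first order in $P$, $q$ and $m_e$. The part symmetric in $\mu\nu$ contains only $\bar uu$ and $\bar u\gamma^\rho u$, and cannot produce a pseudoscalar at this order. The antisymmetric part is $2e^2\epsilon^{\mu\nu\rho\sigma}k_\rho j_\sigma/K^6$, with $j^\sigma=\bar u\gamma^\sigma\gamma_5u$. Its first-order corrections cancel between the two orderings. Since $q_\sigma j^\sigma=2m_e\,\bar u\gamma_5u$, the terms linear in $\vec q$ are needed.

The $j^0$ term is odd in $k_4$ and drops out. Forming field strengths from the rest gives $\langle E^i(k_1)B^l(k_2)\rangle\propto2e^2M^{il}$, with

$$
M^{il}=\frac1{K^6}\Big\{k_1^i\,\big[\vec k_2\times(\vec k\times\vec j\,)\big]^l+k_4^2\big(\delta^{il}\,\vec k_2\cdot\vec j-k_2^i\,j^l\big)\Big\}. \tag{8}
$$

To first order in $\vec q$,

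$$
M^{ii}=\frac{(\vec k\times\vec q\,)\cdot(\vec k\times\vec j\,)+k_4^2\,(\vec q-2\vec k)\cdot\vec j}{K^6},\qquad
\hat k_1^i\hat k_1^lM^{il}=\frac{(\hat k\times\vec q\,)\cdot(\hat k\times\vec j\,)}{K^4}. \tag{9}
$$

The first expression multiplies $\beta_T(k_1)=\beta_T+\tfrac12\,\hat k\cdot\vec q\;\partial\beta_T/\partial|\vec k|$. The second multiplies $\beta_L-\beta_T$. After averaging over the direction of $\vec k$, everything is proportional to $\vec q\cdot\vec j$. The overall factor is $2e^2\cdot2m_e/(2\pi)^4=(\alpha m_e/4\pi)(4/\pi^2)$.

**The region $K<\lambda$.** Here $\beta_L=\beta_T=\beta$, and the integral is the familiar $\pi^0\to e^+e^-$ loop at zero momentum,

$$
\frac4{\pi^2}\int_{K<\lambda}\!d^4k\,\frac{\tfrac23\vec k^2+k_4^2}{K^2\,(K^4+4m_e^2k_4^2)}
=\frac43\Big\langle(2+z^2)\ln\frac{\lambda^2}{4m_e^2z^2}\Big\rangle=6\ln\frac\lambda{m_e}+\frac52 . \tag{10}
$$

This agrees with Dorokhov and Ivanov (2007). I have set $z=k_4/K$ and $\langle f\rangle=\frac2\pi\int_{-1}^1dz\sqrt{1-z^2}\,f$. The averages used here and below are

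$$
\langle z^2\rangle=\tfrac14,\qquad\langle\ln4z^2\rangle=-1,\qquad\langle z^2\ln4z^2\rangle=\tfrac18,\qquad\Big\langle\frac{z^2\ln z^2}{1-z^2}\Big\rangle=1-\ln4. \tag{11}
$$

They follow from $\ln(4\cos^2\theta)=2\sum_{n\geq1}(-1)^{n+1}\cos(2n\theta)/n$.

Adding the two regions gives

$$
C_S^{p,n}=-\frac{\sqrt2}{G_F}\frac{\alpha m_e}{4\pi}\,\mathcal P,
$$

$$
\mathcal P=\beta\Big(6\ln\frac\lambda{m_e}+\frac52\Big)+\frac4{\pi^2}\int_{K>\lambda}\frac{d^4k}{K^4}\left[\frac23\beta_L+\frac{z^2}3\Big(\beta_T-|\vec k|\frac{\partial\beta_T}{\partial|\vec k|}\Big)\right]. \tag{12}
$$

The overall sign is common to all hadronic contributions and follows the convention of Flambaum et al. (2020a). Their $\pi^0$-pole polarizability $\beta=-\alpha(\bar g_1\pm\bar g_0)/(\pi F_\pi m_\pi^2)$ then reproduces the meson-exchange logarithm of Mulder et al. (2025).

## 4 The pion cloud

### 4.1 The loop in background fields

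Take $\vec B=B(\tau)\,\hat b$. In the spin average only the component of $\vec\sigma$ along $\hat b$ survives at the pion vertex, so I set $\vec\sigma\to s\,\hat b$ with $s=\pm1$. A proton turns into $n\pi^+$ at time $\tau'$ and back at time $\tau$. Once the free evolution of the external proton is divided out, the loop is

$$
W=-\frac{g_A\bar g_0}{F_\pi}\,s\int_{\tau>\tau'}\!d\tau\,d\tau'\;\exp\Big[-2s\mu_V\!\int_{\tau'}^{\tau}\!B\Big]\;\hat b\cdot(\vec D+\vec D'^{*})\,G_A(x,x')\Big|_{\vec x=\vec x'=0}. \tag{13}
$$

Here $G_A$ is the $\pi^+$ propagator in the gauge $A^0=0$, and $\vec D=\vec\nabla-ie\vec A$. The two derivatives correspond to the two placements of the $g_A$ vertex. The exponent is the *difference* between the Zeeman energies of the intermediate neutron and the external proton. It accounts for magnetic insertions both inside the loop and on the external legs.

For $\vec A=\vec\epsilon\,e^{ik\cdot x}$ the electric field is $\vec E=k_4\vec A$. Define $t=\tau-\tau'$ and $\bar\tau=(\tau+\tau')/2$. The free propagator is $G_0(t)=m_\pi K_1(m_\pi t)/(4\pi^2t)$, where $K_n$ are modified Bessel functions. Its first-order correction is

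$$
\begin{aligned}
\delta G&=e^{ik_4\bar\tau}\!\int\!\frac{d^4l}{(2\pi)^4}\frac{2e\,\vec l\cdot\vec\epsilon\;e^{il_4t}}{[(l+\frac k2)^2+m_\pi^2]\,[(l-\frac k2)^2+m_\pi^2]}=2ie\,(\vec k\cdot\vec\epsilon\,)\,e^{ik_4\bar\tau}J(t),\\
J(t)&=\frac1{8\pi^2}\int_{-1/2}^{1/2}du\;u\,\sin(uk_4t)\,K_0(M_ut),\qquad M_u^2=m_\pi^2+\big(\tfrac14-u^2\big)K^2,
\end{aligned} \tag{14}
$$

with $u$ a Feynman parameter. The operator $\vec\nabla+\vec\nabla'$ annihilates $G_0$ and multiplies $\delta G$ by $i\vec k$. Including the $\vec A$ terms of the covariant derivatives,

$$
(\vec D+\vec D'^*)\,G_A=2e\,e^{ik_4\bar\tau}\Big[\vec\epsilon\,\sin\frac{k_4t}2\,G_0(t)-\vec k\,(\vec k\cdot\vec\epsilon\,)\,J(t)\Big]. \tag{15}
$$

It is convenient to define $\kappa=-eg_A\bar g_0/F_\pi$. For $B=0$ and $k_4\to0$, Eqs. (13) and (15) give the loop EDM and its form factor,

$$
d_1^{\rm loop}=\kappa\int_0^\infty\!dt\;t\,G_0(t),\qquad F_p(\vec k^2)-d_p=-\frac\kappa{8\pi^2}\int_0^1\!dx\,\ln\Big[1+x(1-x)\frac{\vec k^2}{m_\pi^2}\Big]. \tag{16}
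$$

The neutron has the opposite signs. With a short-time cutoff $1/\Lambda$, the first integral is the chiral logarithm $\kappa\ln(\Lambda^2/m_\pi^2)/8\pi^2$ of Crewther et al. (1979).

Now expand Eq. (13) to first order in $B\propto e^{-ik_4\tau}$. The time integral of $B$ gives a factor $2\sin(k_4t/2)/k_4$, and comparison with Eq. (6) yields

$$
\beta_T=-\frac{8\kappa\mu_V}{k_4^2}\int_0^\infty\!dt\,\sin^2\frac{k_4t}2\;G_0,\qquad
\beta_L-\beta_T=\frac{8\kappa\mu_V\vec k^2}{k_4^2}\int_0^\infty\!dt\,\sin\frac{k_4t}2\;J. \tag{17}
$$

For the neutron both the pion charge and the Zeeman splitting change sign, so the result is the same.

Let $R_x^2=m_\pi^2+x(1-x)\vec k^2+xk_4^2$. Using $\int_0^\infty dt\cos(at)K_0(Mt)=\pi/(2\sqrt{M^2+a^2})$, the two time integrals are

$$
\frac{R_1-R_0}{16\pi}\qquad\text{and}\qquad\frac1{32\pi}\int_0^1\!dx\,\frac{1-2x}{R_x}. \tag{18}
$$

The identity $(1-2x)\vec k^2=\partial_xR_x^2-k_4^2$ splits the second one into two pieces. The total derivative cancels $\beta_T$, which leaves

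$$
\beta_L=\beta_0\int_0^1\!dx\,\frac{m_\pi}{R_x},\qquad\beta_T=\beta_L\big|_{\vec k=0},\qquad
\beta_0=-\frac{\kappa\mu_V}{4\pi m_\pi}=\frac{\alpha\,g_A\bar g_0\,(\mu_p-\mu_n)}{4F_\pi m_Nm_\pi}. \tag{19}
$$

### 4.2 The photon loop

Insert Eq. (19) into Eq. (12) and write $R_x^2=m_\pi^2+xK^2[1-x(1-z^2)]$. For $\lambda\ll m_\pi$ the radial integral is

$$
\int_{\lambda^2}^\infty\frac{dK^2}{K^2}\,\frac{1}{\sqrt{1+aK^2/m_\pi^2}}=\ln\frac{4m_\pi^2}{a\lambda^2}.
$$

With Eq. (11), the longitudinal and transverse parts become, in units of $\beta_0$,

$$
\begin{aligned}
\frac83\int_0^1\!dx\,\Big\langle\ln\frac{4m_\pi^2}{\lambda^2x\,[1-x(1-z^2)]}\Big\rangle&=\frac83\Big[\ln\frac{m_\pi^2}{\lambda^2}+3\Big],\\
\frac43\int_0^1\!dx\,\Big\langle z^2\ln\frac{4m_\pi^2}{\lambda^2xz^2}\Big\rangle&=\frac13\Big[\ln\frac{m_\pi^2}{\lambda^2}+\frac12+4\ln2\Big].
\end{aligned} \tag{20}
$$

The dependence on $\lambda$ cancels, and $\mathcal P=\beta_0\,\mathcal B_{\pi N}$ with

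$$
\mathcal B_{\pi N}=6\ln\frac{m_\pi}{m_e}+\frac{32}3+\frac43\ln2\simeq45.3. \tag{21}
$$

### 4.3 The nucleon pole

The factor divided out of Eq. (13) also has a term linear in $B$. Combined with the EDM form factor, it gives $\beta_L=2\pi\delta(k_4)\,(e\mu_p/2m_N)\,F_p(\vec k^2)$ for the proton.

The constant $F_p(0)=d_p$ is sensitive to nuclear structure and is already part of the calculation of Dekens et al. (2025). The remainder is dominated by $|\vec k|\sim m_\pi$ and has the same chiral order as Eq. (21). I use $\int_0^\infty dk\,k^{-2}\ln(1+ak^2)=\pi\sqrt a$ and $\int_0^1dx\sqrt{x(1-x)}=\pi/8$. Eqs. (12) and (16) then give

$$
\mathcal P^{\rm pole}_p=\frac{64}3\,\frac{e\mu_p}{2m_N}\int_0^\infty\!dk\,\frac{F_p(k^2)-d_p}{k^2}=\frac{\alpha\,g_A\bar g_0}{4F_\pi m_Nm_\pi}\,\frac{8\pi}3\,\mu_p, \tag{22}
$$

with $\mu_p\to-\mu_n$ for the neutron. The complete pion-nucleon loop is therefore

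$$
\boxed{\,C_S^{\pi N}=-\frac{\sqrt2}{G_F}\frac{\alpha^2m_e\,g_A\bar g_0}{16\pi F_\pi m_Nm_\pi}\left[(\mu_p-\mu_n)\Big(6\ln\frac{m_\pi}{m_e}+\frac{32}3+\frac43\ln2\Big)+\frac{8\pi}3\,\frac{Z\mu_p-N\mu_n}A\right]} \tag{23}
$$

up to terms of relative order $m_e/m_\pi$. It is finite and contains no new low-energy constant. For $Z/A=0.4$ the square bracket equals 232, whereas Eq. (2) corresponds to 72.

### 4.4 Checks and comparison with earlier work

A static magnetic field acts on the loop like a neutron-proton mass splitting $\delta m_N=2s\mu_VB$. The dependence of the EDM form factor on $\delta m_N$ was computed by Mereghetti et al. (2011). In the present conventions, their Eqs. (23), (28), (32) and (37) combine into the isoscalar term

$$
\delta F_0(Q^2)=-\frac{\kappa}{8\pi}\,\frac{\delta m_N}{m_\pi}\;\frac{2m_\pi}Q\arctan\frac Q{2m_\pi}. \tag{24}
$$

Substituting the Zeeman splitting gives $\beta_L=\beta_0\,(2m_\pi/Q)\arctan(Q/2m_\pi)$. This is Eq. (19) at $k_4=0$. An independent calculation thus confirms its sign, normalization and momentum dependence.

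The polarizabilities of Flambaum et al. (2020a) are Eq. (19) with $\mu_p-\mu_n$ replaced by $-\mu_n$ for the proton and by $\mu_p$ for the neutron. They agree with the insertion on the internal line found here, but lack the insertions on the external legs. The same holds for the isospin structure of Eq. (2).

These insertions cannot be dropped. If $\mu_p=\mu_n$, the spin-independent CP-odd vertex connects states of equal Zeeman energy. A uniform field then cannot affect the loop and $\beta$ must vanish, which only the full expression does. In diagrams, the energy dependence of the EDM loop cancels the $1/k_4$ of the reducible nucleon propagator. The effect is therefore absent from a calculation with constant on-shell EDMs. Reducible graphs play the same role in the CP-even spin polarizabilities (Ji et al., 2000; Vijaya Kumar et al., 2000).

Mulder et al. (2025) also report a logarithm that is $2/3$ of the one of Flambaum et al. (2020a). I do not find this factor. For $K\ll m_\pi$ the only available operator is $\vec E\cdot\vec B$, so the logarithm must have the coefficient $6\beta$, as it does for $\pi^0$ exchange. A factor $2/3$ is what results if the $\partial_t\vec A$ part of $\vec E$, the $k_4^2$ term in Eq. (8), is left out.

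## 5 The $\Delta$ resonance

### 5.1 The $\Delta$ pole

The magnetic photon can excite a nucleon to a $\Delta$, which returns through the transition EDM. This is the CP-odd counterpart of the $\Delta$ pole in the magnetic polarizability (Hemmert et al., 1997). By Eq. (5), the $\Delta$ part of the correlator of two $X^{i3}$ is $2e^{-\Delta|t|}$. Its Fourier transform gives

$$
\beta_L=\beta_T=\beta_\Delta\,\frac{\Delta^2}{\Delta^2+k_4^2},\qquad\beta_\Delta=\frac{4\mu_Vd_1}\Delta . \tag{25}
$$

The radial integral in Eq. (12) is $\ln[\Delta^2/(z^2\lambda^2)]$. Hence $\mathcal P=\beta_\Delta\mathcal B_\Delta$ with

$$
\mathcal B_\Delta=\frac43\Big\langle(2+z^2)\ln\frac{\Delta^2}{4m_e^2z^4}\Big\rangle=6\ln\frac{2\Delta}{m_e}+5\simeq47.3, \tag{26}
$$

and for protons and neutrons alike

$$
\boxed{\,C_S^\Delta=-\frac{\sqrt2}{G_F}\,\frac{\alpha^2m_e\,(\mu_p-\mu_n)}{2m_N\Delta}\Big(6\ln\frac{2\Delta}{m_e}+5\Big)\frac{d_p-d_n}e\,}. \tag{27}
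$$

The sign and the coefficient of the logarithm agree with the formula of Dekens et al. (2025) for a nuclear level of energy $\Delta$. Their constant is 1 rather than 5. The integral here converges in four dimensions and needs no prescription for $\gamma_5$. Using their constant would lower Eq. (27) by 8%.

Eq. (27) has the same sign as Eq. (3), because both come from the square of an isovector spin operator. Both scale as one inverse power of a low-energy scale, and both are coherent over the nucleus. The $\Delta$ term is larger because photons of all momenta between $m_e$ and $\Delta$ contribute to it. In the nucleon term, the Pauli principle suppresses the response of the core at low momenta.

### 5.2 Pion-$\Delta$ loops

If $\bar g_0\neq0$, the $\Delta$ also appears inside the pion loop. Take static uniform fields along $z$ and write $X^a=X^{za}$. At $k=0$, each of the two derivatives in Eq. (15) contributes $\frac e2E\,tG_0(t)$. The generalization of Eq. (13) is then

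$$
L=\kappa E\int_0^\infty\!dt\;t\,G_0(t)\,\langle\tilde N|O(t)|\tilde N\rangle,\qquad O(t)=-\frac i2\epsilon^{3ab}X^a\,e^{-(H-E_N)t}\,I^b+{\rm h.c.} \tag{28}
$$

Here $H=\Delta P_\Delta-\mu_VBX^3$, and $|\tilde N\rangle$ is its nucleon-like eigenstate with energy $E_N$. The isoscalar Zeeman term commutes with every operator shown and drops out.

Eq. (5) gives $O(0)=X^3$ and $(H-E_N)I^b|\tilde N\rangle=-i\mu_VB\,\epsilon^{3bc}X^c|\tilde N\rangle$. To first order in $B$,

$$
\frac d{dt}\langle O(t)\rangle=-\mu_VB\sum_{a=1,2}\langle N|X^ae^{-\Delta P_\Delta t}X^a|N\rangle=-2\mu_VB\,\big(1+2e^{-\Delta t}\big), \tag{29}
$$

and therefore

$$
\langle O(t)\rangle=\langle\tilde N|X^3|\tilde N\rangle-2\mu_VB\Big[t+\frac2\Delta\big(1-e^{-\Delta t}\big)\Big]. \tag{30}
$$

The first term carries the entire ultraviolet divergence. It converts $\bar d_1$ into $\bar d_1+d_1^{\rm loop}$, which justifies using the physical EDM in Eq. (25). The term linear in $t$ reproduces $\beta_0$, because $\int_0^\infty dt\,t^2G_0=1/(8\pi m_\pi)$. For the last term I use $\int_0^\infty dw\,K_1(w)(1-e^{-yw})=y\,{\rm arcosh}\,y/\sqrt{y^2-1}$ with $y=\Delta/m_\pi$, and obtain

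$$
\beta_{\pi\Delta}=f_\Delta\,\beta_0,\qquad f_\Delta=\frac4\pi\,\frac{{\rm arcosh}\,y}{\sqrt{y^2-1}}\simeq0.95. \tag{31}
$$

Eq. (12) then gives

$$
C_S^{\pi\Delta}=-\frac{\sqrt2}{G_F}\frac{\alpha^2m_e\,g_A\bar g_0}{16\pi F_\pi m_Nm_\pi}\,(\mu_p-\mu_n)\,f_\Delta\Big(6\ln\frac{m_\pi}{m_e}+c_{\pi\Delta}\Big). \tag{32}
$$

The static limit fixes the logarithm but not the constant $c_{\pi\Delta}$, which I have not computed. For numerical estimates I take $c_{\pi\Delta}=12\pm12$, guided by Eq. (21).

### 5.3 Intermediate summary

The full coupling is

$$
C_S=C_S^{\pi^0,\eta}+C_S^{\pi N}+C_S^{\pi\Delta}+C_S^\Delta+C_S^{\rm nucl}. \tag{33}
$$

The first term is taken from Mulder et al. (2025) and the last is Eq. (3). Table 1 evaluates all five for $g_A=1.27$, $F_\pi=92.2$ MeV, $m_N=938.9$ MeV and a charged-pion mass of 139.6 MeV.

| Contribution | Previous | This work | Status |
|---|---|---|---|
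| $\pi^0,\eta$ exchange | $2.18\,\bar g_1-0.44\,\bar g_0+0.06\,\bar g_{0\eta}$ | unchanged | input |
| $\pi N$ loop | $-0.50\,\bar g_0$ | $-1.60\,\bar g_0$ | complete at this chiral order |
| $\pi\Delta$ loop | absent | $-(1.4\pm0.4)\,\bar g_0$ | large $N_c$, constant estimated |
| $\Delta$ pole | absent | $-6.8\,(d_p-d_n)$ | leading order, large $N_c$ |
| nuclear | $-2.7\,d_p+2.8\,d_n$ | unchanged | input |

**Table 1.** Contributions to $C_S$ for $^{180}$Hf, with EDMs in units of $e\,$fm. The CP-odd $\eta$-nucleon coupling is denoted $\bar g_{0\eta}$.

## 6 Consequences for paramagnetic electric dipole moments

Summing Table 1 gives

$$
C_S\simeq2.2\,\bar g_1-3.4\,\bar g_0+0.06\,\bar g_{0\eta}-9.5\,\frac{d_p-d_n}{e\,{\rm fm}}. \tag{34}
$$

The previous coefficients of $\bar g_0$ and $d_p-d_n$ were $-0.94$ and $-2.8$.

### 6.1 Nucleon and quark EDMs

The cleanest application is to quark EDMs. For this source the CP-odd meson couplings and nuclear forces are suppressed by $\alpha$, so only the last term of Eq. (34) remains. The HfF$^+$ measurement then gives

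$$
|d_p-d_n|<4.7\cdot10^{-24}\,e\,{\rm cm}, \tag{35}
$$

compared with $1.6\cdot10^{-23}\,e\,$cm from Eq. (3) alone. Since the isovector tensor charge is close to one, essentially the same limit applies to $|d_u-d_d|$.

Eq. (35) is a leading-order result. I can identify three corrections, for which the following sizes are estimates.

- **Finite $N_c$.** The $N_c=3$ matrix elements lower the transition EDM by 20%.
- **Form factors.** They cut off the upper end of the logarithm, which I expect to lower $\mathcal B_\Delta$ by 10–20%.
- **Coulomb distortion.** Outside the nuclear radius $R$, the electron density falls as $(r/R)^{2\gamma-2}$, with $\gamma=\sqrt{1-Z^2\alpha^2}$. Weighting the range $R<r<1/m_e$ of the logarithm by this factor lowers $\mathcal B_\Delta$ by about 20% for hafnium. The published meson-exchange terms are affected in the same way.

Together these would roughly halve $C_S^\Delta$. If $C_S^{\rm nucl}$ is also lowered by its quoted 25% uncertainty, the limit becomes $8\cdot10^{-24}\,e\,$cm, still twice as strong as the previous central value.

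A short-distance contribution to $\beta$ is formally suppressed by $\Delta/\Lambda_\chi$, with $\Lambda_\chi\sim1$ GeV, and is not included. Its CP-even analogue in the magnetic polarizability is known to be sizable, so a lattice determination of $\beta$ would be a useful test. The neutron and $^{199}$Hg experiments remain more sensitive than Eq. (35).

### 6.2 The QCD $\bar\theta$ term

I use $\bar g_0=-(17.2\pm2.0)\cdot10^{-3}\,\bar\theta$ and $C_S^{\pi^0,\eta}=(0.78\pm0.42)\cdot10^{-2}\,\bar\theta$ (Mulder et al., 2025). With the same degrees of freedom and at the same order as that work, Eq. (23) gives

$$
C_S^{\pi^0,\eta}+C_S^{\pi N}=(3.5\pm0.6)\cdot10^{-2}\,\bar\theta, \tag{36}
$$

in place of $(1.63\pm0.45)\cdot10^{-2}\,\bar\theta$. The errors reflect the input parameters only. Including the $\Delta$ and the nucleon EDMs,

$$
C_S(\bar\theta)\simeq5.9\cdot10^{-2}\,\bar\theta-9.5\,\frac{d_p-d_n}{e\,{\rm fm}}. \tag{37}
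$$

The lattice values adopted by de Vries (2026) are $d_n=-(1.48\pm0.34)\cdot10^{-3}\,\bar\theta\,e\,$fm and $d_p=(3.8\pm1.4)\cdot10^{-3}\,\bar\theta\,e\,$fm. They give $C_S=(0.9\pm1.4)\cdot10^{-2}\,\bar\theta$, counting the lattice errors alone. The cancellation noticed by Dekens et al. (2025) therefore persists, but between terms more than three times larger. For this reason I do not quote a limit on $\bar\theta$.

All sources with nonzero $\bar g_{0,1}$ also induce two-nucleon contributions through CP-odd forces and currents. These have been studied in single-particle models (Flambaum et al., 2020b) and need not be small. They have to be added to Eq. (34) before it is used to set limits on such sources.

## 7 Conclusion

This work has reconsidered the single-nucleon step in the chain from hadronic CP violation to paramagnetic molecules. The pion-cloud polarizability is isoscalar and proportional to $\mu_p-\mu_n$. Its contribution to $C_S$ is given in closed form by Eq. (23) and is 3.2 times the value now in use. The $\Delta$ resonance adds Eq. (27), which at leading order exceeds the nuclear contribution of the nucleon EDMs by a factor 2.4. Existing HfF$^+$ data are consequently 3.4 times more sensitive to the isovector nucleon and quark EDMs than previously found, or about twice as sensitive if the estimated corrections all act against the gain.

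For the $\bar\theta$ term and the quark chromo-EDMs, the main remaining tasks are the two-nucleon contributions, a more precise proton EDM, and a treatment of the electron in the nuclear Coulomb field.
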